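\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{\Large\textbf{Joint occupation times of drawdowns and drawups for regular diffusions, and a converse to an identity in law}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the joint law of the occupation times of the drawdown and drawup processes of a regular diffusion with arbitrary scale function and speed measure, up to a drawdown time, a drawup time or an exponential time. The Laplace functional is the limit of an explicit iteration whose geometric rate is the same for all diffusions. It has a closed form when the weight involves only one of the two running extrema. For two extrema we show that, already for Brownian motion, it need not be a Liouvillian function. We then find all diffusions for which the time spent by the drawdown above $y$ before reaching $a$ is distributed as the drawdown time of size $a-y$, for all $0<y<a$.
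\end{abstract}

\section{Introduction}
Let $X$ be a regular diffusion on $I=(l,\infty)$, $l\ge-\infty$, started from $x\in I$, which is not killed and does not reach the endpoints of $I$ in finite time. Its scale function $s$ and speed measure $\nu$ are normalized so that the generator is
\[\mathcal L_X=\frac{\dd}{\dd\nu}\frac{\dd}{\dd s}.\]
No smoothness of $s$ or $\nu$ is assumed. With $\ol X$ and $\ul X$ the running maximum and minimum, the drawdown and drawup processes are $Y=\ol X-X$ and $\hat Y=X-\ul X$. We write $\sigma_a=\inf\{t:Y_t\ge a\}$ and $\hat\sigma_b=\inf\{t:\hat Y_t\ge b\}$, and consider occupation times such as
\[C_y^a=\int_0^{\sigma_a}\ind_{\{Y_t>y\}}\dd t,\qquad D_y^a=\int_0^{\sigma_a}\ind_{\{\hat Y_t<y\}}\dd t .\]

The law of $(\sigma_a,\ol X_{\sigma_a})$ is due to Taylor \cite{Tay} and Lehoczky \cite{Leh}, and the order of $\sigma_a$ and $\hat\sigma_b$ was studied in \cite{PVH,ZH}. Our starting point is the paper of Zhang \cite{Z}, which treats It\^o diffusions with continuous coefficients. It gives $\ex_x\{\e^{-q\sigma_a};\sigma_a<\hat\sigma_b\}$ and, one at a time, the Laplace transforms of $C_y^a$, of $D_y^a$ for $y\ge a$, and of the time spent by $Y$ above $y$ before an exponential time. It also shows that
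\begin{equation}\label{id}
C_y^a\overset{\text{law}}{=}\sigma_{a-y}
\end{equation}
for Brownian motion with drift and for the three-dimensional Bessel process. Since then, Fitzsimmons \cite{F22} and Salminen and Vallois \cite{SV} have derived Lehoczky's formula from excursion theory, and \cite{SV} also allows killing at a rate depending on $X$. Processes with jumps are considered in \cite{LLZ,VA}. Gapeev, Rodosthenous and Chinthalapati \cite{GR,GRC} let the coefficients be regular functions of the running extrema. They express transforms at drawdown and drawup times through boundary-value problems with normal reflection, which lead to systems of first-order partial differential equations. Zeng, Zhang and Zhang \cite{ZZZ} give Markov chain approximations for weights depending on $(X,\ol X)$, and indicate how to treat weights depending on $(X,\ul X)$.

In this paper we study the general functional
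\begin{equation}\label{A}
A_t=\int_0^t k(X_u,\ul X_u,\ol X_u)\,\dd u,
\end{equation}
where $k\ge0$ is a Borel function on $I^3$, bounded on compact sets. Theorems \ref{main} and \ref{ab} give the transform of $A$ at $\sigma_a\wedge\hat\sigma_b$, jointly with the order of the two times and with both extrema. Theorem \ref{res} does the same at an exponential time. This determines the law of the whole occupation measure of $(X,\ul X,\ol X)$, and hence the joint law of all the occupation times above. The main difficulty is that $X$ alternates infinitely often between its two extrema near time zero, so that the renewal equation has no source term. We identify its solution by a contraction estimate with the universal constant $1/\e$. The equation is a forward, integrated counterpart of the systems in \cite{GR,GRC}. When $k$ involves only one extremum we solve it in closed form, which gives the law of $D_y^a$ for every $y>0$. Proposition \ref{kummer} shows that in general it cannot be solved by quadratures.

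We then ask when \eqref{id} holds. It holds for all thresholds and starting points exactly when $X$ has constant volatility and a drift of one of four types: constant, $\tanh$, $\coth$, or that of the three-dimensional Bessel process (Corollary \ref{list}). Theorem \ref{class} solves the finer problem in which $a-y$ is fixed. On the real line, under a mild condition at $-\infty$, a single pair $(y,a)$ already forces the conclusion of that theorem (Theorem \ref{single}). In natural scale, the diffusions that appear are quadratic normal volatility models, whose relation to Brownian motion is described in \cite{CFR}. Characterizations in a similar spirit are known for the theorems of Pitman \cite{R} and L\'evy \cite{F87}, and for the exponential law of $\ol X_{\sigma_a}$ \cite{M}.

Section 2 collects exit and excursion identities. Section 3 contains the general formulas at drawdown and drawup times. Section 4 deals with occupation times and with \eqref{id}. Section 5 gives an application to default risk, and Section 6 gives examples. Two longer proofs are in the Appendix.

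\section{Preliminaries}
Let $\tau_z$ be the hitting time of $z$, and let $\nabla=\dd/\dd s$, with one-sided versions $\nabla^\pm$. Given a locally bounded Borel function $\kappa\ge0$, choose continuous solutions $\phi_1,\phi_2$ of $\dd(\nabla\phi)=\kappa\phi\,\dd\nu$ with $\phi_1\nabla\phi_2-\phi_2\nabla\phi_1=1$. For $n<m$ in $I$ put
\begin{gather*}
W(n,m)=\phi_1(n)\phi_2(m)-\phi_2(n)\phi_1(m),\\
N=\nabla_m^-W,\qquad \hat N=-\nabla_n^+W,\qquad K=\nabla_m^-\hat N .
\end{gather*}
These quantities depend only on the restriction of $\kappa$ to $(n,m)$. They satisfy $N,\hat N\ge1$ and
\begin{equation}\label{det}
N\hat N-KW=1 .
\end{equation}
For constant $\kappa=q$ we add a subscript $q$. The four functions then extend to entire functions of $q$. We call
\[\alpha=N/W,\qquad\hat\alpha=\hat N/W,\qquad\beta=1/W\]
the \emph{rates of $\kappa$ on $(n,m)$}. The function $W(n,\cdot)$ is increasing and convex in $s$, and $N(n,m)=1+\int_{(n,m)}W(n,z)\kappa(z)\nu(\dd z)$. Hence
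\begin{equation}\label{bounds}
\beta\le\frac1{s(m)-s(n)}\le\alpha\le\beta+\int_{(n,m)}\kappa\,\dd\nu ,
\end{equation}
and the same holds with $\hat\alpha$ in place of $\alpha$.

The next lemma is classical; see \cite[Chapter 4]{IM}. We write $\kappa_t=\int_0^t\kappa(X_u)\dd u$.

\begin{lem}\label{exit}
For $n<z<m$ and Borel $F\ge0$,
\begin{gather*}
\ex_z\{\e^{-\kappa_{\tau_m}};\tau_m<\tau_n\}=\frac{W(n,z)}{W(n,m)},\qquad
\ex_z\{\e^{-\kappa_{\tau_n}};\tau_n<\tau_m\}=\frac{W(z,m)}{W(n,m)},\\
\ex_z\int_0^{\tau_n\wedge\tau_m}\e^{-\kappa_t}F(X_t)\dd t=\int_{(n,m)}\frac{W(n,z\wedge v)W(z\vee v,m)}{W(n,m)}F(v)\nu(\dd v).
\end{gather*}
\end{lem}

The process $s(X)$ is a Brownian motion time-changed by the inverse of the $\nu$-integral of its local times \cite[Chapter 5]{IM}. In particular, $X$ spends no time at its running extrema. It\^o's theorem \cite[Chapter XII]{RY} gives the following description. The excursions $\epsilon_m$ of $X$ below its maximum, indexed by the level $m$, form a Poisson point process with intensity $\dd s(m)\Theta_m(\dd\epsilon)$, stopped at the first excursion of infinite length. Under $\Theta_m$, a level $z<m$ is reached with mass $1/(s(m)-s(z))$, and from then on the path behaves as $X$ stopped at $\tau_m$. If $H_m(\epsilon)\ge0$ is a measurable function of $m$, $\epsilon$ and the path up to $\tau_m$, then
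\begin{equation}\label{comp}
\ex_x\sum_{m>x}H_m(\epsilon_m)=\int_x^\infty\ex_x\{\Theta_m(H_m);\tau_m<\infty\}\,\dd s(m).
\end{equation}
These facts and the next two results have mirror images for the excursions above the minimum, with $\hat\alpha$ in place of $\alpha$. The arguments follow those given for constant weights in \cite{F22,SV}.

\begin{lem}\label{exc}
Let $\zeta$ be the length of the excursion. For $n<m$ and Borel $F\ge0$,
\begin{gather*}
\Theta_m\big(1-\e^{-\kappa_\zeta}\ind_{\{\tau_n=\infty\}}\big)=\alpha,\qquad
\Theta_m\big(\e^{-\kappa_{\tau_n}};\tau_n<\infty\big)=\beta,\\
\Theta_m\Big(\int_0^{\zeta\wedge\tau_n}\e^{-\kappa_t}F(X_t)\dd t\Big)=\int_{(n,m)}\frac{W(n,v)}{W(n,m)}F(v)\nu(\dd v).
\end{gather*}
Moreover,
\begin{equation}\label{growth}
N_q/W_q\to\infty\quad\text{and}\quad N_q/W_q=o(q)\qquad\text{as }q\to\infty .
\end{equation}
\end{lem}
\begin{proof}
Restrict to the excursions that reach $z\in(n,m)$, and count the weight only after $\tau_z$. By Lemma \ref{exit} the first two integrals become
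\[\frac{W(n,m)-W(n,z)}{(s(m)-s(z))W(n,m)}\quad\text{and}\quad\frac{W(z,m)}{(s(m)-s(z))W(n,m)}.\]
Let $z\uparrow m$, using monotone convergence for the first and dominated convergence for the second. The third formula follows in the same way for bounded $F$ with compact support in $(n,m)$, and hence for all $F\ge0$. The first limit in \eqref{growth} holds because $\Theta_m$ has infinite mass. The second follows by dominated convergence from
\[\frac{N_q}{W_q}=\frac1{W_q}+q\int_{(n,m)}\ex_z\{\e^{-q\tau_m};\tau_m<\tau_n\}\nu(\dd z).\qedhere\]
\end{proof}

\begin{prop}\label{one}
Let $A_t=\int_0^t\kappa(X_u,\ol X_u)\dd u$, with $\kappa\ge0$ Borel and locally bounded. Let $\lambda:[x,\infty)\to I$ be continuous with $\lambda(m)<m$, and put $T=\inf\{t:X_t=\lambda(\ol X_t)\}$. If $\alpha(m),\beta(m)$ are the rates of $\kappa(\cdot,m)$ on $(\lambda(m),m)$, then for $m>x$,
\begin{align*}
\ex_x\{\e^{-A_{\tau_m}};\tau_m<T\}&=\exp\Big(-\int_x^m\alpha\,\dd s\Big),\\
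\ex_x\{\e^{-A_T};T<\infty,\ol X_T\in\dd m\}&=\beta(m)\exp\Big(-\int_x^m\alpha\,\dd s\Big)\dd s(m).
\end{align*}
\end{prop}
\begin{proof}
The first random variable is a product over the excursions at levels in $(x,m)$. Apply the exponential formula for Poisson point processes and Lemma \ref{exc}. The second identity follows from the first, \eqref{comp} and Lemma \ref{exc}.
\end{proof}

\section{Drawdowns and drawups}
Fix $x\in I$ and a weight $k$, and define $A$ by \eqref{A}. From now on $\alpha(n,m)$, $\hat\alpha(n,m)$ and $\beta(n,m)$ denote the rates of $k(\cdot,n,m)$ on $(n,m)$.

\subsection{The case of $a=b$}
For $n<v<m$ put
\begin{align*}
\pi^+(n,v,m)&=\beta(n,v)\exp\Big(-\int_v^m\alpha(n,w)\dd s(w)\Big),\\
\pi^-(n,v,m)&=\beta(v,m)\exp\Big(-\int_n^v\hat\alpha(w,m)\dd s(w)\Big).
\end{align*}
For a pair $H=(H^+,H^-)$ of functions on $(l,x)\times(x,\infty)$, define
\begin{align*}
(\T H)^+(n,m)&=\int_x^mH^-(n,v)\,\pi^+(n,v,m)\,\dd s(v),\\
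(\T H)^-(n,m)&=\int_n^xH^+(v,m)\,\pi^-(n,v,m)\,\dd s(v).
\end{align*}
Finally, set $\Lambda(n,m)=\nu((n,m))\sup_{[n,m]^3}k$ and
\[G_0^+(n,m)=\frac{s(m)-s(x)}{(s(m)-s(n))^2},\qquad G_0^-(n,m)=\frac{s(x)-s(n)}{(s(m)-s(n))^2}.\]

\begin{thm}\label{main}
The limit $G=\lim_{j\to\infty}\T^jG_0$ exists, and
\begin{equation}\label{rate}
0\le(\T^jG_0)^\pm(n,m)-G^\pm(n,m)\le2\Lambda(n,m)\,\e^{-\lfloor j/2\rfloor},\qquad j\ge0.
\end{equation}
It is the only solution of $G=\T G$ for which $G-G_0$ is bounded on every rectangle $[n,x)\times(x,m]$. For $l<n<x<m$,
\begin{equation}\label{hit}
\begin{split}
\ex_x\{\e^{-A_{\tau_m}};\tau_m<\infty,\ \ul X_{\tau_m}\in\dd n\}&=G^+(n,m)\,\dd s(n),\\
\ex_x\{\e^{-A_{\tau_n}};\tau_n<\infty,\ \ol X_{\tau_n}\in\dd m\}&=G^-(n,m)\,\dd s(m).
\end{split}
\end{equation}
For every $a>0$,
\begin{equation}\label{range}
\begin{split}
\ex_x\{\e^{-A_{\hat\sigma_a}};\hat\sigma_a<\sigma_a,\ \ul X_{\hat\sigma_a}\in\dd n\}&=G^+(n,n+a)\,\dd s(n),\\
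\ex_x\{\e^{-A_{\sigma_a}};\sigma_a<\hat\sigma_a,\ \ol X_{\sigma_a}\in\dd m\}&=G^-(m-a,m)\,\dd s(m).
\end{split}
\end{equation}
The last two measures are carried by $(l\vee(x-a),x)$ and $(x\vee(l+a),x+a)$, respectively.
\end{thm}
\begin{proof}
We define $G$ by
\begin{equation}\label{Gdef}
\begin{split}
G^+(n,m)&=\ex_x\{\e^{-A_{\tau_n}}\pi^+(n,\ol X_{\tau_n},m);\tau_n<\tau_m\},\\
G^-(n,m)&=\ex_x\{\e^{-A_{\tau_m}}\pi^-(n,\ul X_{\tau_m},m);\tau_m<\tau_n\},
\end{split}
\end{equation}
and show that it has the stated properties.

Suppose that $\ol X_{\tau_n}=v<m$, and consider an excursion above the minimum at level $n$. Until it reaches $v$, the weight is $k(\cdot,n,v)$. By Lemma \ref{exc}, it reaches $v$ with discounted mass $\beta(n,v)$. From then on the minimum is still $n$, and the maximum is that of the excursion itself. By Proposition \ref{one} with $\lambda\equiv n$, the discounted mass of the excursions that reach $m$ is therefore $\pi^+(n,v,m)$. Let $B(n,m)$ be the event that $\tau_n<\tau_m$ and that the excursion at level $n$ reaches $m$. For Borel functions $M>x$ and $\varphi\ge0$, the mirror image of \eqref{comp} gives
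\[\ex_x\sum_{n<x}\varphi(n)\,\e^{-A_{\tau_{M(n)}}}\ind_{B(n,M(n))}=\int_l^x\varphi(n)\,G^+(n,M(n))\,\dd s(n).\]
Now $B(n,m)=\{\tau_m<\infty,\ul X_{\tau_m}=n\}$. Also, $\sigma_a\wedge\hat\sigma_a$ is the first time at which $\ol X-\ul X=a$, so $B(n,n+a)=\{\hat\sigma_a<\sigma_a,\ul X_{\hat\sigma_a}=n\}$ for $x-a<n<x$. This proves the first lines of \eqref{hit} and \eqref{range}, and the second lines follow by symmetry. The statement about the carriers holds because $\ul X_t<x<\ol X_t$ for all $t>0$. Inserting \eqref{hit} into \eqref{Gdef} gives $G=\T G$.

Next we compare $G$ with $G_0$. Put $\Delta=s(m)-s(n)$ and $\Lambda=\Lambda(n,m)$. For $k=0$ we have $\pi^\pm=1/\Delta$ and $G=G_0$. For general $k$, \eqref{bounds} shows that the two factors of $\pi^+$ are at most their values for $k=0$. It also shows that their relative losses are at most $\Lambda(s(v)-s(n))$ and $\Lambda(s(m)-s(v))$. The same applies to $\pi^-$, so
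\[1/\Delta-\Lambda\le\pi^\pm\le1/\Delta .\]
By Lemma \ref{exit} with $\kappa=0$, $\ex_xA_{\tau_n\wedge\tau_m}\le\Lambda\Delta$. Hence \eqref{Gdef} yields $0\le G_0^\pm-G^\pm\le2\Lambda$.

Finally, suppose that $|H^\pm|\le1$ on a rectangle as in the statement. At a point $(n,m)$ of it put $t=(s(m)-s(x))/\Delta\in(0,1)$. Then $|(\T H)^+(n,m)|\le t$, and consequently
\[|(\T^2H)^-(n,m)|\le\frac1\Delta\int_n^x\frac{s(m)-s(x)}{s(m)-s(v)}\,\dd s(v)=t\log\frac1t\le\frac1\e .\]
The other components are symmetric. So, in the supremum norm of any such rectangle, $\|\T\|\le1$ and $\|\T^2\|\le1/\e$. This gives uniqueness. Since $\T$ preserves positivity and $\T^jG_0-G=\T^j(G_0-G)$, it also gives \eqref{rate}.
\end{proof}

\subsection{The case of $a\ne b$}
For $m-n\ge a$, let $\alpha_a(n,m)$ and $\beta_a(n,m)$ be the rates of $k(\cdot,n,m)$ on $(m-a,m)$. For $m-n\ge b$, let $\hat\alpha_b(n,m)$ be the rate $\hat\alpha$ of $k(\cdot,n,m)$ on $(n,n+b)$. We set $\hat\sigma_\infty=\infty$. We state the result on $\{\sigma_a<\hat\sigma_b\}$; the result on $\{\hat\sigma_b<\sigma_a\}$ is its mirror image.

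\begin{thm}\label{ab}
\textup{(i)} Let $a>b>0$. On $\{\sigma_a<\hat\sigma_b\}$ we have $\ul X_{\sigma_a}=\ol X_{\sigma_a}-a$ and $\ol X_{\sigma_a}\in(x\vee(l+a),x+b)$. For $m$ in this interval,
\begin{multline*}
\ex_x\{\e^{-A_{\sigma_a}};\sigma_a<\hat\sigma_b,\ \ol X_{\sigma_a}\in\dd m\}\\
=G^-(m-b,m)\exp\Big(-\int_{m-a}^{m-b}\hat\alpha_b(w,m)\dd s(w)\Big)\dd s(m).
\end{multline*}
\textup{(ii)} Let $0<a<b\le\infty$. The event $\{\sigma_a<\hat\sigma_b\}$ is the disjoint union of $\{\sigma_a<\hat\sigma_a\}$, which is covered by \eqref{range}, and $\{\hat\sigma_a<\sigma_a<\hat\sigma_b\}$. On the latter event the extrema satisfy $l\vee(x-a)<n<x$ and $n+a<m<n+b$, and
\begin{multline*}
\ex_x\{\e^{-A_{\sigma_a}};\hat\sigma_a<\sigma_a<\hat\sigma_b,\ \ul X_{\sigma_a}\in\dd n,\ \ol X_{\sigma_a}\in\dd m\}\\
=G^+(n,n+a)\,\beta_a(n,m)\exp\Big(-\int_{n+a}^m\alpha_a(n,w)\dd s(w)\Big)\dd s(m)\,\dd s(n).
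\end{multline*}
\end{thm}
\begin{proof}
(i) The event implies $\sigma_b<\hat\sigma_b$. At time $\sigma_b$ the process is at its minimum $m-b$, where $m=\ol X_{\sigma_b}$, and the maximum cannot change again before $\hat\sigma_b$. So $\sigma_a<\hat\sigma_b$ means that $X$ goes on to reach $m-a$ before a drawup of size $b$. Use the strong Markov property at $\sigma_b$, \eqref{range}, and the mirror image of Proposition \ref{one}.

(ii) At time $\hat\sigma_a<\sigma_a$ the process is at its maximum $n+a$, where $n=\ul X_{\hat\sigma_a}$, and the minimum cannot change again before $\sigma_a$. So $\sigma_a<\hat\sigma_b$ means that $\sigma_a<\infty$ and $\ol X_{\sigma_a}<n+b$. Use the strong Markov property at $\hat\sigma_a$, \eqref{range}, and Proposition \ref{one} with $\kappa(z,m)=k(z,n,m)$ and $\lambda(m)=m-a$.
\end{proof}

\section{Occupation time formulas}
\subsection{Occupation time of the drawup process until the drawdown time}
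No iteration is needed when the weight involves one extremum only. The case in which $k$ does not depend on $n$ is the mirror image of the following.

\begin{prop}\label{closed}
Suppose that $k(z,n,m)$ does not depend on $m$, and put $\E(n,m)=\exp(-\int_n^x\hat\alpha(w,m)\dd s(w))$. Then
\[G^+(n,m)=\beta(n,m)\E(n,m),\qquad G^-(n,m)=\E(n,m)\int_n^x\beta(v,m)^2\,\dd s(v).\]
\end{prop}
\begin{proof}
For fixed $n$, all the rates $\alpha(n,\cdot)$ and $\beta(n,\cdot)$ come from one function $W(n,\cdot)$. So $\alpha(n,\cdot)=\nabla^-\log W(n,\cdot)$, and $\pi^+(n,v,m)=\beta(n,m)$. The mirror image of Proposition \ref{one} gives $\ex_x\{\e^{-A_{\tau_n}};\tau_n<\tau_m\}=\E(n,m)$. Thus the first formula is \eqref{Gdef}, and the second is $G^-=(\T G)^-$.
\end{proof}

For $k\equiv q$ we get $G^+=W_q(x,m)/W_q(n,m)^2$ and $G^-=W_q(n,x)/W_q(n,m)^2$, and Theorem \ref{ab}(i) reduces to \cite[Theorem 3.1]{Z}.

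Let a superscript $c$ refer to the weight $\kappa=q\ind_{(l,c)}$, and put $c'=(c\vee n)\wedge m$. Solutions are affine in $s$ on $[c',m]$, so
\begin{equation}\label{Wc}
\begin{split}
W^c(n,m)&=W_q(n,c')+(s(m)-s(c'))N_q(n,c'),\qquad N^c(n,m)=N_q(n,c'),\\
\hat N^c(n,m)&=\hat N_q(n,c')+(s(m)-s(c'))K_q(n,c').
\end{split}
\end{equation}
Here $W_q=K_q=0$ and $N_q=\hat N_q=1$ when $c'=n$.

\begin{thm}\label{D}
For all $x\in I$, $a>0$, $y>0$ and $q\ge0$,
\begin{multline*}
\ex_x\{\e^{-qD_y^a};\sigma_a<\infty\}=\int_{x\vee(l+a)}^{x+a}\E(m-a,m)\int_{m-a}^x\frac{\dd s(v)}{W^{v+y}(v,m)^2}\,\dd s(m)\\
+\int_{l\vee(x-a)}^x\frac{\E(n,n+a)\,\Psi(n)}{W^{n+y}(n,n+a)}\,\dd s(n),
\end{multline*}
where
\begin{align*}
\E(n,m)&=\exp\Big(-\int_n^x\frac{\hat N^{w+y}(w,m)}{W^{w+y}(w,m)}\dd s(w)\Big),\\
\Psi(n)&=\int_{n+a}^\infty\exp\Big(-\int_{n+a}^m\frac{N^{n+y}(w-a,w)}{W^{n+y}(w-a,w)}\dd s(w)\Big)\frac{\dd s(m)}{W^{n+y}(m-a,m)} .
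\end{align*}
\end{thm}
\begin{proof}
Take $k(z,n,m)=q\ind_{\{z<n+y\}}$ in Proposition \ref{closed}, and integrate the two parts of Theorem \ref{ab}(ii) with $b=\infty$.
\end{proof}

\begin{rmk}
The case $y\ge a$ is the subject of \cite[Theorem 4.6]{Z}. In the arXiv version, that formula is evaluated through \cite[Proposition 4.3]{Z}, which needs a correction: for standard Brownian motion and $q=0$ it gives $\e^{-1}+\frac12$ instead of $1$. Theorem \ref{D} does not use it.
\end{rmk}

\subsection{Occupation times at an independent exponential time}
\begin{thm}\label{res}
For Borel $F\ge0$,
\begin{multline*}
\ex_x\int_0^\infty\e^{-A_t}F(X_t,\ul X_t,\ol X_t)\,\dd t=\int_l^x\dd s(n)\int_x^\infty\dd s(m)\\
\times\int_{(n,m)}F(z,n,m)\,\frac{G^+(n,m)W(n,z)+G^-(n,m)W(z,m)}{W(n,m)}\,\nu(\dd z),
\end{multline*}
where each $W$ is computed for $\kappa=k(\cdot,n,m)$.
\end{thm}
\begin{proof}
Almost every $t$ has $\ul X_t<X_t<\ol X_t$. Among these, the times at which the extremum visited last is the maximum are those that lie in an excursion $\epsilon_m$ before it reaches $\ul X_{\tau_m}$. By \eqref{comp}, Lemma \ref{exc} and \eqref{hit}, they contribute the term with $G^+$. By symmetry, the remaining times contribute the term with $G^-$.
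\end{proof}

Replacing $k$ by $k+q$ and $F$ by $qF$ gives the joint law of $(A,X,\ul X,\ol X)$ at an independent exponential time with parameter $q$.

\subsection{Occupation time of the drawdown process until the drawdown time}
We now turn to \eqref{id}. Fix $r>0$. We call $y>0$ \emph{admissible} if, under $\pr_x$ for every $x>l+y+r$, the variables $C_y^{y+r}$ and $\sigma_r$ have the same law on $[0,\infty]$.

\begin{thm}\label{class}
The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] Every $y>0$ is admissible.
\item[\textup{(ii)}] Some bounded interval contains infinitely many admissible $y$.
\item[\textup{(iii)}] For every $q>0$, $\ex_x\{\e^{-q\sigma_r}\}$ is an affine function of $s(x)$ on $(l+r,\infty)$.
\item[\textup{(iv)}] There are constants $L>0$, $\delta\ge0$ and a continuous strictly increasing function $\xi$ with $\xi(x+r)=\xi(x)+L$ on $I$, such that $\xi(X)$ has generator
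\[\frac12\frac{\dd^2}{\dd z^2}+\frac{h'(z)}{h(z)}\frac{\dd}{\dd z},\qquad\text{where } h>0\text{ and }h''=\delta^2h\text{ on }\xi(I).\]
\end{enumerate}
In this case, for $y\ge0$ and $x>l+y+r$, with $z=\xi(x)$ and $\gamma=\sqrt{\delta^2+2q}$,
\begin{equation}\label{explicit}
\ex_x\{\e^{-qC_y^{y+r}}\}=\frac{\gamma^2\cosh(\gamma L)\,h(z-L)+\gamma\sinh(\gamma L)\,h'(z-L)}{\big(\gamma^2\cosh^2(\gamma L)-\delta^2\sinh^2(\gamma L)\big)\,h(z)} .
\end{equation}
\end{thm}

The proof uses a first-order equation. Fix $q>0$. For $x>l+r$ put
\[f(x)=\frac1{N_q(x-r,x)},\qquad\rho(x)=\frac{W_q(x-r,x)}{N_q(x-r,x)}.\]
These functions are left-continuous and locally bounded away from $0$. Also $f\le1$, and $\rho(x)\le s(x)-s(x-r)$. For $y\ge0$ and $x>l+y+r$, let
\[R_y(x)=s(x)-s(x-y)+\rho(x-y),\qquad u_y(x)=\ex_x\{\e^{-qC_y^{y+r}}\}.\]
By \eqref{Wc}, the rates of $q\ind_{(l,m-y)}$ on $(m-y-r,m)$ are $\alpha=1/R_y(m)$ and $\beta=f(m-y)/R_y(m)$. Proposition \ref{one} and the strong Markov property at $\tau_m$ give, for $m>x$,
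\begin{equation}\label{int}
u_y(x)=\int_x^m\e^{-\int_x^v\dd s/R_y}\,\frac{f(v-y)}{R_y(v)}\,\dd s(v)+\e^{-\int_x^m\dd s/R_y}\,u_y(m).
\end{equation}
Thus $R_y\nabla u_y=u_y-f(\cdot-y)$ almost everywhere for $\dd s$. Since $C_0^r=\sigma_r$, the function $u=u_0$ is $\ex_x\{\e^{-q\sigma_r}\}$. It satisfies $\dd u=p\,\dd s$, where $p=(u-f)/\rho$ is left-continuous and locally bounded. If $y=0$ or $y$ is admissible, then $u_y=u$, and by left-continuity
\begin{equation}\label{Ey}
R_y(x)\,p(x)=u(x)-f(x-y)\qquad\text{for all }x>l+y+r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{class}]
Clearly (i) implies (ii). That (iii) implies (iv) is proved in the Appendix.

\emph{(ii) implies (iii).} Let $y<y'$ be admissible and put $\eta=y'-y$. Subtract \eqref{Ey} for $y$ at the point $x-\eta$ from \eqref{Ey} for $y'$ at the point $x$. With $R=R_y(x-\eta)>0$, we obtain
\[\big(R+s(x)-s(x-\eta)\big)p(x)=R\,p(x-\eta)+\int_{x-\eta}^xp\,\dd s,\qquad x>l+y'+r .\]
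So $p(x)$ is an average of the values of $p$ on $[x-\eta,x]$. Let $x_0>l+y'+r$ and $M=\sup_{[x_0-\eta,x_0]}p$. For $x\in(x_0,x_0+\eta]$,
\[(p(x)-M)^+\le\frac1{s(x)-s(x-\eta)}\int_{x_0}^x(p-M)^+\dd s .\]
Gronwall's lemma gives $p\le M$ on this interval, and then by induction on $[x_0,\infty)$. The same argument applies to $-p$. Now let $y$ and $y'$ tend to an accumulation point $y_*$ of the admissible set. Since $p$ is left-continuous, it follows that $p$ equals a constant $p_*$ on $(l+y_*+r,\infty)$.

On that interval $u$ agrees with a function $\tilde u$ which is affine in $s$. Given $x>l+r$, apply \eqref{Ey} at $x+y$, with $y$ admissible and close to $y_*$. This gives $\rho(x)p_*=\tilde u(x)-f(x)$. So $u$ and $\tilde u$ solve the same first-order linear equation on $(l+r,\infty)$, and they coincide there.

\emph{(iv) implies (i) and \eqref{explicit}.} In the variable $z=\xi(x)$, the functions affine in $s$ are the quotients $V/h$ with $V''=\delta^2V$. The solutions of $\mathcal L_X\phi=q\phi$ are the quotients $\Phi/h$ with $\Phi''=\gamma^2\Phi$. Write the right side of \eqref{explicit} as $\tilde u=V/h$. Then $V''=\delta^2V$, and
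\[\cosh(\gamma L)V(z)-\gamma^{-1}\sinh(\gamma L)V'(z)=h(z-L).\]
This says that the solution $\phi$ which has the same value and slope as $\tilde u$ at $x$ equals $1$ at $x-r$. The Wronskian of $\phi$ and $W_q(x-r,\cdot)$ is constant, so
\[N_q(x-r,x)\,\tilde u(x)-W_q(x-r,x)\,\nabla\tilde u=1 .\]
Use this at $x-y$. Since $\nabla\tilde u$ is constant, it gives $R_y\nabla\tilde u=\tilde u-f(\cdot-y)$. Hence $\tilde u$ also satisfies \eqref{int}. As $R_y(m)\le s(m)-s(m-y-r)$,
\[|u_y(x)-\tilde u(x)|\le|u_y(m)-\tilde u(m)|\exp\Big(-\int_x^m\frac{\dd s(v)}{s(v)-s(v-y-r)}\Big).\]
Near $+\infty$ the ratio $h'/h$ is bounded, and so is $\tilde u$. Moreover, $\dd s$ is a multiple of $h^{-2}\dd\xi$, and $\xi(v)-\xi(v-y-r)$ is bounded. So for large $v$ the measure in the exponent is at least a positive multiple of $\dd\xi(v)$, and the integral diverges as $m\to\infty$. Thus $u_y=\tilde u$ for all $y\ge0$ and $q>0$.
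\end{proof}

On the real line, one admissible value is enough under a mild condition at $-\infty$.

\begin{thm}\label{single}
Let $I=\mathbb R$, and suppose that a single $y>0$ is admissible. If
\begin{equation}\label{H}
s(-\infty)=-\infty\qquad\text{or}\qquad\liminf_{x\to-\infty}\pr_x(\tau_{x+y}<\sigma_y)>0,
\end{equation}
then statements \textup{(i)--(iv)} of Theorem \ref{class} hold.
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

\begin{rmk}
Condition \eqref{H} holds for every recurrent diffusion on $\mathbb R$. By Proposition \ref{one} with $\kappa=0$, it also holds for an It\^o diffusion with drift $\mu$ and volatility $\sigma$ whenever $\mu/\sigma^2$ is bounded below near $-\infty$. We do not know whether one admissible value suffices without \eqref{H}, or on a half-line. Theorem \ref{class} is subject to neither restriction.
\end{rmk}

\section{Application}
In the default models of \cite[Section 5]{Z}, the hazard rate is switched on by a single one of the processes $X$, $Y$, $\hat Y$. We may now let a default time $T$ have any hazard rate $k(X_t,\ul X_t,\ol X_t)$. An example is $q\ind_{\{Y_t>y,\ \hat Y_t<y'\}}$, under which a firm is at risk only while it is both far below its peak and close to its trough. Then
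\[\pr_x(\sigma_a<\hat\sigma_b\wedge T)=\ex_x\{\e^{-A_{\sigma_a}};\sigma_a<\hat\sigma_b\},\]
which is given by Theorems \ref{main} and \ref{ab}. Replacing $G$ by $\T^jG_0$ gives an upper bound for this probability, with an error controlled by \eqref{rate}.

\section{Examples}
\subsection{Brownian motion}
A function is \emph{Liouvillian} if it can be built from rational functions by finitely many algebraic operations, exponentials and indefinite integrals. We show that the joint transform of $(\sigma_a,C_y^a,D_y^a)$ need not be of this kind, even when all the rates are elementary.

Let $X$ be standard Brownian motion, and fix $y>0$ and distinct $\gamma_1,\gamma_2>0$. Take
\[k(z,n,m)=\tfrac12\gamma_1^2\ind_{\{m-z\le y\}}+\tfrac12\gamma_2^2\ind_{\{z-n<y\}},\]
so that $A_{\sigma_a}=\frac12\gamma_1^2(\sigma_a-C_y^a)+\frac12\gamma_2^2D_y^a$. Put
\[\theta_i=\frac1{\cosh^2(\gamma_iy)},\qquad\lambda_i=\gamma_i\tanh(\gamma_iy),\qquad w=a-2y+\sum_{i=1}^2\frac{\tanh(\gamma_iy)}{\gamma_i}.\]

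\begin{prop}\label{kummer}
For $a>2y$,
\[\ex_0\{\e^{-A_{\sigma_a}};\sigma_a<\hat\sigma_a\}=\e^{-\lambda_2w}F\big((\lambda_2-\lambda_1)w\big),\]
where $F$ is a nonzero solution of Kummer's equation
\begin{equation}\label{kum}
tF''(t)+(1+\theta_1+\theta_2-t)F'(t)-\theta_2F(t)=0 .
\end{equation}
This function of $a$ is not Liouvillian.
\end{prop}
\begin{proof}
Let $h_+(a)$ and $h_-(a)$ be the total masses of the two measures in \eqref{range}. The rates depend only on $m-n$. Integrating $G=\T G$ along the line $m-n=a$ gives
\[h_+(a)=\int_0^ah_-(v)\beta(v)\exp\Big(-\int_v^a\alpha(t)\dd t\Big)\dd v\]
and its mirror image. Hence $h_+'=-\alpha h_++\beta h_-$ and $h_-'=-\hat\alpha h_-+\beta h_+$. For $a>2y$, solve $\phi''=2k\phi$ on three consecutive intervals of lengths $y$, $a-2y$ and $y$. This gives
\[\alpha=\lambda_1+\theta_1/w,\qquad\hat\alpha=\lambda_2+\theta_2/w,\qquad\beta=\sqrt{\theta_1\theta_2}/w .\]
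Put $t=(\lambda_2-\lambda_1)w$, noting that $\lambda_1\ne\lambda_2$, and $\vartheta=t\,\dd/\dd t$. Write $h_-=\e^{-\lambda_2w}F$ and $h_+=\e^{-\lambda_2w}\tilde F$. The system becomes
\[(\vartheta+\theta_2)F=\sqrt{\theta_1\theta_2}\,\tilde F,\qquad(\vartheta+\theta_1-t)\tilde F=\sqrt{\theta_1\theta_2}\,F,\]
and eliminating $\tilde F$ gives \eqref{kum}.

Multiplying $F$ by an elementary factor turns \eqref{kum} into Whittaker's equation with parameters $\varkappa=(1+\theta_1-\theta_2)/2$ and $\mu=(\theta_1+\theta_2)/2$. By a theorem of Martinet and Ramis \cite{MR} (see also \cite[Theorem 1.1.31]{AH}), that equation can have a nonzero Liouvillian solution only if $\varkappa+\mu$ or $\varkappa-\mu$ belongs to $\frac12+\mathbb Z$. Here these numbers are $\frac12+\theta_1$ and $\frac12-\theta_2$, and $0<\theta_i<1$.
\end{proof}

\subsection{The diffusions that satisfy the identity in law}
\begin{cor}\label{list}
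The identity \eqref{id} holds under $\pr_x$ for all $0<y<a$ and all $x>l+a$ if and only if $X$ is the diffusion $\dd X_t=\mu(X_t)\dd t+\sigma\,\dd B_t$, where $\sigma>0$ is constant and one of the following holds, with $\delta>0$ and $x_0\in\mathbb R$:
\begin{align*}
I&=\mathbb R: &\mu&\text{ is constant,} &&\text{or}& \mu(x)&=\sigma^2\delta\tanh(\delta(x-x_0));\\
l&>-\infty: &\mu&(x)=\sigma^2/(x-l), &&\text{or}& \mu(x)&=\sigma^2\delta\coth(\delta(x-l)).
\end{align*}
\end{cor}
\begin{proof}
Each of these diffusions satisfies Theorem \ref{class}(iv) for every $r$, with $\xi(x)=x/\sigma$. Conversely, suppose that (iv) holds for every $r$. Since $\dd\xi=(\frac12\dd\nu/\dd s)^{1/2}\dd s$, the function $\xi$ is the same for all $r$, up to an additive constant. Its increments over each fixed length are constant, so it is affine. On $\mathbb R$, a positive solution of $h''=\delta^2h$ is a multiple of an exponential or of a translate of $\cosh(\delta z)$. If $l>-\infty$, then $h$ must vanish at $\xi(l+)$, because otherwise $l$ would be accessible. This leaves a linear function or a hyperbolic sine.
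\end{proof}

For a fixed value of $a-y$, the change of variable in Theorem \ref{class} cannot be omitted. For instance, $X=B+\frac12\sin B$ satisfies \eqref{id} whenever $a-y=2\pi$, although it does not appear in Corollary \ref{list}.

\appendix
\section{Appendix}

\begin{proof}[Proof that (iii) implies (iv) in Theorem \ref{class}]
We let an interval of length $r$ slide along $I$. For $z\in I$, write $W,N,\hat N,K$ for $W_q,N_q,\hat N_q,K_q$ evaluated at $(z,z+r)$. Put $s_r(z)=s(z+r)$ and $\nu_r(\dd z)=\nu(r+\dd z)$. The definitions and the product rule give the following identities between Stieltjes measures in $z$, for every complex $q$:
\begin{equation}\label{slide}
\begin{gathered}
\dd W=N\,\dd s_r-\hat N\,\dd s,\\
\dd N=qW\,\dd\nu_r-K\,\dd s,\qquad\dd\hat N=K\,\dd s_r-qW\,\dd\nu .
\end{gathered}
\end{equation}
For $q>0$ let $U(z)=\ex_{z+r}\{\e^{-q\sigma_r}\}\in(0,1)$. By (iii), $\dd U=p\,\dd s_r$, where $p$ depends only on $q$. Equation \eqref{Ey} with $y=0$ reads
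\begin{equation}\label{lin}
NU-pW=1 .
\end{equation}
For fixed $z$, the ratio $p/U(z)$ is bounded in $q>0$, because $U$ is affine in $s_r$ and positive on both sides of $z$.

\emph{Step 1: $\nu_r$ has a continuous density with respect to $\dd s$.}
Differentiating \eqref{lin} gives $qWU\,\dd\nu_r=(KU-p\hat N)\dd s$. By \eqref{det} and \eqref{lin}, $W(KU-p\hat N)=\hat N-U$. Hence
\[\dd\nu_r=g\,\dd s,\qquad g=\frac{\hat N-U}{qW^2U}>0 .\]
The function $g$ is right-continuous and locally of bounded variation. Being a right-continuous density of $\nu_r$, it does not depend on $q$. Define the entire functions of $q$
\[Q=1+qgW^2,\qquad P=K-qgW .\]
The identities above say that, for $q>0$,
\begin{equation}\label{QP}
\hat N=UQ,\qquad P=pQ .
\end{equation}
Comparing the jumps in the first of these gives $UW\,(g(z-)-g(z))=\nu(\{z\})$. But $1/(UW)=N/W-p/U\to\infty$ as $q\to\infty$, by \eqref{growth}. So $\nu$ has no atoms, and $g$, $N$, $\hat N$, $K$ are continuous in $z$.

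\emph{Step 2: the signed measure $\varepsilon=g\,\dd s_r-\dd\nu$ vanishes.}
By \eqref{slide},
\begin{equation}\label{dN}
\dd\hat N=P\,\dd s_r+qW\varepsilon ,
\end{equation}
while \eqref{QP} gives $\dd\hat N=P\,\dd s_r+U\,\dd Q$. Therefore $U\,\dd Q=qW\varepsilon$. Let a dot denote the density with respect to $\dd s+\dd s_r+\dd\nu+|\dd g|$. Multiply the last identity by $Q$ and use $\dd Q=qW(W\dd g+2g\,\dd W)$. For almost every $z$ we obtain
\begin{equation}\label{key}
\hat N\,\big(W\dot g+2gN\dot s_r-2g\hat N\dot s\big)=Q\dot\varepsilon .
\end{equation}
This holds first for all rational $q>0$, and then for all complex $q$.

Suppose that $\varepsilon\ne0$, and choose such a $z$ with $\dot\varepsilon(z)\ne0$. By \eqref{key}, $Q/\hat N$ is entire. By \eqref{det}, $WP=N\hat N-Q$, and $W$ and $\hat N$ have no common zero. Hence
\[\frac P{\hat N}=\frac K{\hat N}-g\,\frac{qW}{\hat N}\]
is entire. Integrate by parts on $(z,z+r)$, with $\phi=\hat N_q(z,\cdot)$ and $\psi=W_q(\cdot,z+r)$:
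\[K\,\overline{\hat N}=\int|\nabla\phi|^2\dd s+q\int|\phi|^2\dd\nu,\qquad
qW\,\overline{\hat N}=q\int|\nabla\psi|^2\dd s+|q|^2\int|\psi|^2\dd\nu .\]
So $K/\hat N$ and $gqW/\hat N$ map the upper half-plane into itself. Their difference is entire and real on the real axis. By Stieltjes inversion they have the same Herglotz measure, so $P/\hat N$ is affine in $q$. It vanishes at $q=0$, and for $q>0$ it equals the bounded function $p/U$. Thus $p=0$ for every $q>0$.

It now follows from \eqref{lin} and \eqref{QP} that $P=0$ and $Q=N\hat N$, for all $z$ and $q$. Since $\dot s>0$ almost everywhere for $\dd s$, \eqref{key} shows that for a dense set of $z$,
\begin{equation}\label{span}
\hat N=c_1(z)N+c_2(z)W\qquad\text{for all }q .
\end{equation}
By \eqref{growth}, $N$ and $W$ are linearly independent as functions of $q$. So, near any given point, Cramer's rule at two fixed values of $q$ extends $c_1,c_2$ to continuous functions of bounded variation, and \eqref{span} holds for all $z$. Differentiating it and using \eqref{dN} gives
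\[qW\varepsilon=N\,\dd c_1+W\,\dd c_2+c_2\,(N\,\dd s_r-\hat N\,\dd s).\]
There is no term $c_1\dd N$, because $N=1/U$ does not depend on $z$. Take densities with respect to a common dominating measure, as before. Since $\varepsilon\neq0$, we find by \eqref{span} a point $z$ at which $qW$ is a linear combination of $N$ and $W$, as a function of $q$. Then $N/W$ is affine in $q$, which contradicts \eqref{growth}. Hence $\varepsilon=0$.

\emph{Step 3: identification of $X$.}
Since $U\,\dd Q=qW\varepsilon=0$, the functions $Q$ and $P=pQ$ do not depend on $z$ for $q>0$. By analyticity, $gW^2$ and $P$ do not depend on $z$ for any complex $q$. Taking $q=0$ gives $g\,(s_r-s)^2=c^2$ for a constant $c>0$.

Next let $-q_0>0$ be a Dirichlet eigenvalue of $-\mathcal L_X$ on one interval $(z,z+r)$. Then $W=0$ at $q_0$ for that $z$, and hence for all $z$. Let $\omega(z)$ be the value of $N$ at $q_0$. By \eqref{det}, $\omega\ne0$ and $\hat N=1/\omega$ at $q_0$. By \eqref{slide}, $\dd N=-P\,\dd s$, so $\omega$ is affine in $s$. The equation $\dd W=0$ at $q_0$ gives $\dd s_r=\dd s/\omega^2$, so $\omega s_r$ is also affine in $s$. Therefore
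\[\Pi(s):=\sqrt2\,|\omega|\,(s_r-s)/c\]
is a polynomial in $s$ of degree at most two, positive on $s(I)$, and
\[\dd\nu=g\,\dd s_r=\frac{2\,\dd s}{\Pi(s)^2}.\]
Define $\xi$ by $\dd\xi=\dd s/\Pi(s)$. The relations $\dd\nu=g\,\dd s_r$ and $\dd\nu_r=g\,\dd s$ give $2/\Pi(s)^2=g/\omega^2$ and $2/\Pi(s_r)^2=g\omega^2$. Hence $\dd s_r/\Pi(s_r)=\dd s/\Pi(s)$, which means that $\xi(z+r)-\xi(z)$ is a constant $L>0$.

Put $h=\Pi^{-1/2}$, viewed as a function of $\xi$. Then $\xi(X)$ has scale density $h^{-2}$ and speed density $2h^2$, so it has the generator in (iv). Direct differentiation gives
\[\frac{h''}h=\frac{\Pi'(s)^2-2\Pi(s)\Pi''(s)}4 ,\]
which is constant because $\deg\Pi\le2$. The constant is nonnegative because $h>0$ on a half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Fix $q>0$. We show that $u$ is affine in $s$, which is statement (iii). Write $R=R_y$. By Lemma \ref{exc}, both $1/\rho(x)$ and $1/R(x)$ have the form $\Theta_x(1-\e^{-\kappa_\zeta}\ind_{\{\tau_n=\infty\}})$. The first has the larger weight $\kappa$ and the higher level $n$. Hence $\chi:=\rho/R\le1$.

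Consider pairs $(V,F)$ with $\dd V=V'\dd s$ that satisfy
\[\rho V'=V-F,\qquad RV'=V-F(\cdot-y)\qquad\text{on }\mathbb R.\]
By \eqref{Ey}, $(u,f)$ is such a pair. So are $(1,1)$ and $(s,\theta)$, where $\theta=s-\rho$. Every linear combination of these three satisfies
\begin{equation}\label{conv}
F(x)=(1-\chi(x))V(x)+\chi(x)F(x-y).
\end{equation}
It also obeys the following maximum principle.
\begin{quote}
If $V\le M$ and $F\le M$ on $[x_0-y,x_0]$, and $V(x_1)>M$ for some $x_1>x_0$, then $V\ge V(x_1)$ on $[x_1,\infty)$.
\end{quote}
Indeed, let $x_2\ge x_1$ and $M'=\max_{[x_0,x_2]}V$. By \eqref{conv} and induction, $F\le M'$ on $[x_0,x_2]$. So $V'\ge(V-M')/\rho$ there. Gronwall's lemma, applied from a point where $V=M'$, gives $V(x_2)=M'$.

Suppose first that $s(-\infty)=-\infty$. For $\eta>0$, both components of $\pm(u,f)+\eta(s,\theta)$ tend to $-\infty$ at $-\infty$. By the maximum principle, $\pm u+\eta s$ is nondecreasing. Letting $\eta\downarrow0$ shows that $u$ is constant.

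Otherwise we normalize $s(-\infty)=0$. We claim that $u$ and $f$ have a common limit $c$ at $-\infty$. Granting this, for each $\eta\in\mathbb R$ both components of $(V,F)=(u-c-\eta s,\,f-c-\eta\theta)$ tend to $0$ at $-\infty$. By the maximum principle for $\pm(V,F)$, the function $V$ cannot take both signs. As $\eta$ is arbitrary, $(u-c)/s$ is constant, as required.

It remains to prove the claim. By \eqref{H} and the strong Markov property, $\pr_x(\tau_{x+t}<\sigma_y)$ is bounded away from zero near $-\infty$, for each fixed $t>0$. Fix an integer $j$ with $jy\ge y+r$. Iterating \eqref{conv} writes $f(x)$ as a convex combination of $f(x-jy)$ and the values $u(x-iy)$, $0\le i<j$. We have
\[1-\chi(x)=\frac{\theta(x)-\theta(x-y)}{s(x)-\theta(x-y)}\ge0,\]
and therefore
\begin{align*}
\sum_{i<j}(1-\chi(x-iy))&\ge\frac{\theta(x)-\theta(x-jy)}{s(x)-\theta(x-jy)}\ge1-\frac{s(x)-s(x-r)}{s(x)-s(x-y-r)}\\
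&=\pr_{x-r}(\tau_x<\tau_{x-y-r})\ge\pr_{x-r}(\tau_x<\sigma_y).
\end{align*}
So near $-\infty$ the values of $u$ have total weight at least some $\eta_0>0$ in this convex combination.

Let $\ol c=\limsup\max(u,f)$ and $\ul c=\liminf\min(u,f)$ as $x\to-\infty$, and suppose that $\ul c<\ol c$. The bound on the weights shows that $\limsup u=\ol c$. Choose $x_i\to-\infty$ with $u(x_i)\to\ol c$. Equation \eqref{int} writes $u(x_i)$ as an average of $u(m)$ and of values of $f$, in which $u(m)$ has weight at least $\pr_{x_i}(\tau_m<\sigma_y)$. Hence $u(m)\to\ol c$ uniformly for $m\in[x_i,x_i+(j+1)y]$. Using the bound on the weights once more, for large $i$ we get
\[\min(u,f)\ge c':=\ul c+\tfrac12\eta_0(\ol c-\ul c)\qquad\text{on }J_i=[x_i+jy,\,x_i+(j+1)y].\]
If $u$ fell below $c'$ between two of these intervals, the maximum principle for $-(u,f)$ would keep it below $c'$ on the one to the right. So $u\ge c'$ near $-\infty$, and then $f\ge c'$ there by \eqref{conv}. This contradicts $c'>\ul c$, and the claim follows.
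\end{proof}

\end{document}
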